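\documentclass{IEEEtran}
\usepackage{cite,amsmath,amssymb,algorithm,algorithmic}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{deff}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{eg}[thm]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Zk}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Eq}{E_{\mathrm{q}}}
\newcommand{\id}{\operatorname{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Qed}{\hfill$\diamond$}
\newcommand{\pfbox}{\hfill\rule{1.5ex}{1.5ex}}
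\newenvironment{pf}{\par\noindent{\bf Proof:\ }}{\pfbox\par\medskip}

\begin{document}
\title{Optimal Error Bounds for Resolvent-Type Learning of Generators from Equally Spaced Snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resolvent-type method of Meng, Zhou, Ornik, and Liu learns the Koopman generator of an unknown system from snapshots. Its error guarantee is proportional to the cube root of the quadrature and projection errors. In this paper, we remove the cube root, the regularization, and the Yosida bias, and we then determine how accurate any method can be at a given sampling period $\tau$. The main tool is a formula that inverts the resolvent pointwise, through a single Jacobian matrix. If the trajectories are analytic in a complex time strip of half-width $R$, the optimal error decays with exponent $2\pi R/\tau$, whereas no method that differentiates one orbit at a time can exceed $\pi R/\tau$. For bounded analytic vector fields on a torus and noise level $\sigma$, the optimal error is $\sigma\log(e/\sigma)+\sqrt{\tau}\,e^{-2\pi/\tau}$, in normalized units and up to absolute constants. We also find the order of the number of initial conditions needed to attain it.
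\end{abstract}

\begin{IEEEkeywords}
Unknown nonlinear systems, Koopman generator, resolvent, sampling rate, aliasing, minimax error.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} generator $\LL$ of the Koopman semigroup carries the same information as the vector field of a continuous-time system. It is also the operator that appears in the Lyapunov, Zubov, and Hamilton--Jacobi equations. Sensors, however, report the state only at multiples of a sampling period $\tau$, so this derivative has to be inferred from finite increments.

Meng, Zhou, Ornik, and Liu \cite{MZOL} proposed to do so through the resolvent. Their resolvent-type method (RTM) approximates the Yosida operator $\LL_\lambda$ on a dictionary of $N$ functions. Their main result \cite[Theorem V.4]{MZOL} states that, with a suitable Tikhonov regularization,
\begin{equation}\label{E: old}
\|\LL_\lambda^Nh-\LL_\lambda h\|\lesssim E_N^\Pi+(E_\Sigma+E_N^{\max})^{1/3}.
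\end{equation}
Here $E_\Sigma$ is a quadrature error, and $E_N^\Pi$ and $E_N^{\max}$ are projection errors. Passing from $\LL_\lambda$ to $\LL$ adds a bias of order $1/\lambda$. The authors observe that the rate improves when a certain matrix keeps its rank. They leave open the tuning of the method, the number of initial conditions it needs, and the effect of noise.

We first replace \eqref{E: old} by a linear bound with no rank condition. We then address the question behind the method: what is the best accuracy that a given sampling rate allows?

\subsection{Related Work}
The logarithm method of \cite{MG} recovers the generator from a single Koopman operator. The sampling theorem of \cite{Zeng} gives a critical period for exact recovery, assuming an invariant space of observables on which the generator is well behaved. The resolvent estimator of \cite{Kostic} treats sectorial generators and has a bias of first order in $\tau$. Finite-data bounds for Galerkin approximations of Koopman operators and generators appear in \cite{Llam,Fassler}. They concern the sampling of initial conditions and the dictionary, rather than the limit imposed by $\tau$.

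For $\beta$-H\"older vector fields, Sch\"otz \cite{Schotz} and Sch\"otz and Siebel \cite{SS} obtained matching bounds in a model with many short trajectories and random noise. The sampling period contributes $\tau^\beta$ to their error. Our lower bounds are analytic counterparts of this term. Stability of recovery from continuous-time solution sets is studied in \cite{PB}.

Linear multistep methods recover the vector field with an error of fixed order in $\tau$ \cite{KD,ZWT}, and solving them along an orbit requires a root condition \cite{KD}. Exponential accuracy for analytic maps close to the identity goes back to Neishtadt \cite{Nei}. The interpolating vector fields of Gelfreich and Vieiro \cite{GV,GV26} make it explicit. For a map that is $\eps$-close to the identity on a complex $r$-neighborhood, \cite[Theorem 1]{GV} gives a flow whose time-one map matches it within $3\eps\exp(-r/(6e\eps))$. In our notation, this exponent corresponds to about $R/(6e\tau)$. These fields are weighted sums along one orbit, and we show that no such method can pass $\pi R/\tau$.

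Several of our ingredients are classical. The relation $D\phi_t\,f=f\circ\phi_t$ is Julia's equation. It underlies Szekeres' construction of a flow from a map \cite{Sze}, and it was used to identify scalar equations in \cite{Alf}. Integrating a trajectory against a window is the idea of weak SINDy \cite{MB}. The weights in Section~\ref{sec: weights} are those of the multistep method of maximal order \cite{Dah}, and the window in Appendix~\ref{app: exponent} is of double exponential type \cite{TM}. It is well known that the trapezoidal rule converges with twice the exponent of interpolation \cite{TW}. Our contribution is to combine these facts so that differentiation becomes as accurate as quadrature, and to prove that the result is optimal.

\subsection{Contributions}
\begin{enumerate}
\item For Lipschitz systems and arbitrary dictionaries, a minimal-residual form of the RTM has an error that is linear in the approximation and quadrature errors. It needs no regularization, uses finitely many initial conditions, and allows $\lambda=\infty$ (Theorem~\ref{thm: linear}).
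\item We invert the resolvent pointwise (Theorem~\ref{thm: point}). With weights that contain no tuning parameter, $\Gamma+1$ equally spaced snapshots give order $2\Gamma$ (Theorem~\ref{thm: hermite}).
\item On a forward invariant domain, the optimal exponent is exactly $2\pi R/\tau$. This is twice the limit for orbitwise methods (Theorem~\ref{thm: exponent}).
\item On a torus, we determine the optimal error jointly in the sampling period and the noise level, up to absolute constants (Theorem~\ref{thm: sharp}). We also find the order of the sample size needed (Corollary~\ref{cor: samples}).
\end{enumerate}

Section~\ref{sec: pre} fixes the setting. Section~\ref{sec: linear} proves the linear bound, Section~\ref{sec: point} develops the pointwise method, and Section~\ref{sec: optimal} states the optimality results. The longer proofs are in the appendices.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm on $\R^d$ and $\C^d$. The symbol $\|\cdot\|$ denotes the supremum norm over the real state space, or an operator norm. We write $D$ for the Jacobian and $\mathrm{id}$ for the identity map. Operators act on vector-valued functions componentwise. The constants $c,C>0$ may change from line to line. The following symbols are used throughout.
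\begin{itemize}
\item[-] $M$, $N$: the numbers of initial conditions and dictionary functions;
\item[-] $\tau$, $T=\Gamma\tau$: the sampling period and the horizon;
\item[-] $\sigma$: the noise level;
\item[-] $\delta$: the fill distance of the initial conditions.
\end{itemize}

\section{Preliminaries}\label{sec: pre}
\subsection{Dynamical Systems and Data}
Let $\Omega\subset\R^d$ be compact and equal to the closure of its interior. We consider
\begin{equation}\label{E: sys}
\dot x=f(x),
\end{equation}
where $f$ has Lipschitz constant $L_f$ on $\Omega$ and $\Omega$ is forward invariant. The flow map $\phi_t$ then has Lipschitz constant at most $e^{L_ft}$. By $\mathcal C^1(\Omega)$ we mean the restrictions of $\mathcal C^1$ functions on $\R^d$.

The data consist of initial conditions $x^{(1)},\dots,x^{(M)}$ and snapshots $y_k^{(m)}$ with
\begin{equation}\label{E: data}
|y_k^{(m)}-\phi_{k\tau}(x^{(m)})|\le\sigma,\quad k=0,\dots,\Gamma.
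\end{equation}
We put $\delta:=\max_{x\in\Omega}\min_m|x-x^{(m)}|$ and $\|v\|_X:=\max_m|v(x^{(m)})|$.

Let $\Zk_N\subset\mathcal C^1(\Omega)$ be the span of the dictionary, and let $E_N(h):=\min_{v\in\Zk_N}\|h-v\|$. Let $\Lambda_N$ be the largest Lipschitz constant of a function $v\in\Zk_N$ with $\|v\|\le1$. Then
\begin{equation}\label{E: norming}
\|Dv\|\le\Lambda_N\|v\|,\qquad \|v\|\le\|v\|_X+\delta\Lambda_N\|v\|
\end{equation}
for $v\in\Zk_N$. Testing against unit vectors gives the same bounds for $v\in\Zk_N^d$.

\subsection{The Generator and Its Resolvent}
The Koopman operators $\K_th=h\circ\phi_t$ form a strongly continuous contraction semigroup on $\mathcal C(\Omega)$. Its generator satisfies $\LL h=\nabla h\cdot f$ on $\mathcal C^1(\Omega)$. We use the following standard facts \cite[Chap.~1]{Pazy}.

For $\lambda>0$, the resolvent $\rr(\lambda)=(\lambda-\LL)^{-1}$ satisfies $\|\lambda\rr(\lambda)\|\le1$. The Yosida approximation is $\LL_\lambda=\lambda\LL\rr(\lambda)$, and we set $\LL_\infty:=\LL$. For $\mu,T>0$, the truncated resolvent $\rr_{\mu,T}:=\int_0^Te^{-\mu t}\K_t\,dt$ maps into the domain of $\LL$ and commutes with $\LL$. It satisfies
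\begin{equation}\label{E: trunc}
(\mu-\LL)\rr_{\mu,T}=\D:=\id-e^{-\mu T}\K_T,
\end{equation}
and $\|\D^{-1}\|\le(1-e^{-\mu T})^{-1}$.

\section{Linear Convergence of the Resolvent-Type Method}\label{sec: linear}
In this section the snapshots are exact, as in \cite{MZOL}. Fix $\mu,T>0$ and $\mu\le\lambda\le\infty$, and define
\begin{equation*}
\PP:=\Big(1-\frac\mu\lambda\Big)\rr_{\mu,T}+\frac1\lambda\D=\Big(\id-\frac\LL\lambda\Big)\rr_{\mu,T}.
\end{equation*}
By \eqref{E: trunc}, every $h\in\Zk_N$ satisfies
\begin{equation}\label{E: P}
\PP\LL_\lambda h=\mu\rr_{\mu,T}h-\D h.
\end{equation}
This is the equation solved in \cite{MZOL}, multiplied by $\D/\lambda$. It involves only times in $[0,T]$, so the full resolvent $\rr(\mu)$ need not be estimated.

Let $\Q=\sum_kq_k\K_{t_k}$ be any quadrature rule for $\rr_{\mu,T}$, with error
\begin{equation*}
E_\Sigma:=\max\{\|(\Q-\rr_{\mu,T})v\|:v\in\Zk_N,\ \|v\|\le1\}.
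\end{equation*}
Let $\widetilde\PP$ be $\PP$ with $\Q$ in place of $\rr_{\mu,T}$. We replace the Galerkin step of the RTM by the linear program
\begin{equation}\label{E: LP}
\hat g\in\operatorname*{arg\,min}_{g\in\Zk_N}\|\widetilde\PP g-\mu\Q h+\D h\|_X.
\end{equation}
A Galerkin matrix may lose rank, but $\PP$ itself is always bounded below on $\Zk_N$.

\begin{lem}\label{lem: stab}
For all $g\in\Zk_N$ we have $\|g\|\le\kappa\|\PP g\|$, where
\begin{equation*}
\kappa:=\frac{2\min\{\lambda,\max\{2\mu,4\|f\|\Lambda_N\}\}}{1-e^{-\mu T}}.
\end{equation*}
\end{lem}
\begin{pf}
For finite $\nu\ge\mu$, the operator $\mathcal S_\nu:=(\mu-\LL)\rr(\nu)=\id-(\nu-\mu)\rr(\nu)$ has norm at most $2$. If $\lambda<\infty$, then $\D=\lambda\mathcal S_\lambda\PP$, so $\|g\|\le2\lambda\|\D^{-1}\|\|\PP g\|$.

Next, take $\nu=\max\{\mu,2\|f\|\Lambda_N\}$. We have $g=\nu\rr(\nu)g-\rr(\nu)\LL g$ and $\|\LL g\|\le\|f\|\Lambda_N\|g\|$. Hence $\|g\|\le2\nu\|\rr(\nu)g\|$. Moreover, $\D\rr(\nu)=\mathcal S_\nu\rr_{\mu,T}$. Finally, $\rr_{\mu,T}$ equals $\lambda\rr(\lambda)\PP$ if $\lambda<\infty$ and $\PP$ if $\lambda=\infty$, so $\|\rr_{\mu,T}g\|\le\|\PP g\|$. Together these give $\|g\|\le4\nu\|\D^{-1}\|\|\PP g\|$.
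\end{pf}

\begin{thm}\label{thm: linear}
Suppose that $\kappa(E_\Sigma+2\delta\Lambda_Ne^{L_fT}/\mu)\le1/2$. Then, for every $h\in\Zk_N$, every solution of \eqref{E: LP} satisfies
\begin{equation*}
\begin{split}
\|\hat g-\LL_\lambda h\|\le{}&(1+8\kappa/\mu)\,E_N(\LL_\lambda h)\\
&+4\kappa\,(2\|\LL h\|+\mu\|h\|)\,E_\Sigma.
\end{split}
\end{equation*}
\end{thm}
\begin{pf}
The operator $\PP$ is the integral of $\K_t$ against a signed measure on $[0,T]$ of total variation at most $1/\mu+1/\lambda\le2/\mu$. Let $g_*\in\Zk_N$ be a best approximation of $\LL_\lambda h$. Then $\|g_*\|\le2\|\LL_\lambda h\|\le2\|\LL h\|$. By \eqref{E: P}, the residual of $g_*$ in \eqref{E: LP} is at most
\begin{equation*}
\eps:=\frac2\mu E_N(\LL_\lambda h)+(2\|\LL h\|+\mu\|h\|)E_\Sigma.
\end{equation*}
Hence $v:=\hat g-g_*$ satisfies $\|\widetilde\PP v\|_X\le2\eps$. The Lipschitz constant of $\PP v$ is at most $2e^{L_fT}\Lambda_N\|v\|/\mu$. Lemma~\ref{lem: stab} now gives
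\begin{equation*}
\|v\|\le\kappa\big(2\eps+E_\Sigma\|v\|+2\delta\Lambda_Ne^{L_fT}\|v\|/\mu\big).
\end{equation*}
Thus $\|v\|\le4\kappa\eps$, and the triangle inequality completes the proof.
\end{pf}

\begin{rem}
The hypothesis asks that the quadrature error be small and that there be enough initial conditions. The bound \eqref{E: old} is likewise derived for small errors, in the limit $M\to\infty$. For fixed $\lambda$, the constant $\kappa$ is bounded independently of $N$. For fixed $N$, it is bounded independently of $\lambda$, so taking $\lambda=\infty$ removes the Yosida bias. Our $E_\Sigma$ is measured on the unit ball of $\Zk_N$. It differs from the largest error over the basis functions by a factor that depends only on the dictionary. \Qed
\end{rem}

\section{Pointwise Inversion of the Resolvent}\label{sec: point}
Theorem~\ref{thm: linear} leaves two issues. The constant grows with $N$ when $\lambda=\infty$, and $E_\Sigma$ is still to be controlled on an equally spaced grid. We now resolve both. From here on, $f$ is of class $\mathcal C^1$.

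\subsection{Reformulation}
For $\lambda=\infty$, the left side of \eqref{E: P} is $\rr_{\mu,T}\LL h$. Written as $\LL\rr_{\mu,T}h$, it is the derivative of a known function in the unknown direction $f(x)$. Taking $h=\mathrm{id}$ gives $d$ linear equations for $f(x)$ at each point.

The same holds after discretization, and for any weights. Let
\begin{equation}\label{E: AB}
A:=\sum_ka_k\phi_{k\tau},\qquad B:=\sum_kb_k\phi_{k\tau}.
\end{equation}
Differentiating $\phi_t\circ\phi_s=\phi_{t+s}$ at $s=0$ gives $D\phi_t(x)f(x)=f(\phi_t(x))$. With $z(t):=\phi_t(x)$, it follows that
\begin{equation}\label{E: key}
\begin{split}
DA(x)f(x)&=B(x)+\Eq(x),\\
\Eq(x)&:=\sum_k\big(a_k\dot z(k\tau)-b_kz(k\tau)\big).
\end{split}
\end{equation}
For example, if $A=\Q\,\mathrm{id}$ and $B=(\mu\Q-\D)\,\mathrm{id}$, then $\Eq=(\Q-\rr_{\mu,T})(f-\mu\,\mathrm{id})$. In general, $\Eq$ is a quadrature error along one trajectory.

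\begin{lem}\label{lem: inv}
Suppose that, for some $t_0\ge0$,
\begin{equation}\label{E: conc}
a_k\ge0,\quad\sum_ka_k=1,\quad\sum_ka_k\big(e^{L_f|k\tau-t_0|}-1\big)\le\tfrac12.
\end{equation}
Then $DA=W\,D\phi_{t_0}$ with $\|W-\id\|\le1/2$. In particular, $\|(DA)^{-1}\|\le2e^{L_ft_0}$.
\end{lem}
\begin{pf}
The matrix $Y(t)=D\phi_t(x)$ solves $\dot Y=Df(z)Y$. By Gr\"onwall's inequality, $\|Y(t)Y(t_0)^{-1}-\id\|\le e^{L_f|t-t_0|}-1$ and $\|Y(t_0)^{-1}\|\le e^{L_ft_0}$. Take $W=\sum_ka_kY(k\tau)Y(t_0)^{-1}$.
\end{pf}

\subsection{Data-Driven Algorithm}
Algorithm~\ref{alg} estimates $A$ and $B$ by two convex regressions and then solves \eqref{E: key}. No derivative is measured.

\begin{algorithm}
\caption{Pointwise Resolvent-Type Learning}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Dictionary, weights $a_k,b_k$, and data \eqref{E: data}.
\STATE Find $\widetilde A\in\Zk_N^d$ minimizing $\max_m|\widetilde A(x^{(m)})-\sum_ka_ky_k^{(m)}|$.
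\STATE Find $\widetilde B\in\Zk_N^d$ minimizing $\max_m|\widetilde B(x^{(m)})-\sum_kb_ky_k^{(m)}|$.
\RETURN $\hat f:=(D\widetilde A)^{-1}\widetilde B$ and $\widehat\LL h:=\nabla h\cdot\hat f$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm: point}
Assume \eqref{E: conc} and $\delta\Lambda_N\le1/2$. Put
\begin{align*}
\eps_A&:=\min_{v\in\Zk_N^d}\big(\|D(A-v)\|+4\Lambda_N\|A-v\|\big)+4\Lambda_N\sigma,\\
\eps_B&:=5\min_{v\in\Zk_N^d}\|B-v\|+4\sigma\sum_k|b_k|.
\end{align*}
If $4e^{L_ft_0}\eps_A\le1$, then $\hat f$ is well defined on $\Omega$, and
\begin{equation*}
\sup_{\|\nabla h\|\le1}\|\widehat\LL h-\LL h\|=\|\hat f-f\|\le4e^{L_ft_0}\big(\|\Eq\|+\|f\|\eps_A+\eps_B\big).
\end{equation*}
\end{thm}
\begin{pf}
Let $v\in\Zk_N^d$. Minimality gives $\|\widetilde A-v\|_X\le2(\|A-v\|+\sigma)$. By \eqref{E: norming}, $\|\widetilde A-v\|\le4(\|A-v\|+\sigma)$, and therefore $\|D\widetilde A-DA\|\le\eps_A$. In the same way, $\|\widetilde B-B\|\le\eps_B$. Lemma~\ref{lem: inv} and a Neumann series give $\|(D\widetilde A)^{-1}\|\le4e^{L_ft_0}$. By \eqref{E: key},
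\begin{equation*}
D\widetilde A\,(\hat f-f)=(\widetilde B-B)-\Eq+(DA-D\widetilde A)f,
\end{equation*}
which proves the inequality. The equality follows by taking $h$ linear.
\end{pf}

Thus the generator is recovered in operator norm, and the factor multiplying the quadrature error does not depend on the dictionary.

\subsection{Weights Without Tuning Parameters}\label{sec: weights}
Let $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$. For $0\le k\le\Gamma$, set
\begin{equation}\label{E: weights}
a_k=\binom\Gamma k^2\Big/\binom{2\Gamma}\Gamma,\qquad b_k=\frac2\tau(H_k-H_{\Gamma-k})\,a_k.
\end{equation}

\begin{deff}
System \eqref{E: sys} is \emph{$(R,F)$-analytic in time} if, for every $x\in\Omega$, the velocity $t\mapsto f(\phi_t(x))$ extends holomorphically to the open $R$-neighborhood of $[0,\infty)$ in $\C$, with modulus at most $F$. \Qed
\end{deff}

By Cauchy's existence theorem, this holds with $R=r/F$ whenever $f$ is holomorphic and bounded by $F$ on the complex $r$-neighborhood of $\Omega$.

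\begin{thm}\label{thm: hermite}
If $L_f^2T\tau\le1/2$, the weights \eqref{E: weights} satisfy \eqref{E: conc} with $t_0=T/2$. Moreover, the following hold.
\begin{enumerate}
\item If $f\in\mathcal C^{2\Gamma}$, then
\begin{equation*}
\|\Eq\|\le\frac{(\Gamma!)^4\,\tau^{2\Gamma}}{(2\Gamma)!\,(2\Gamma+1)!}\,\|\LL^{2\Gamma}f\|.
\end{equation*}
\item If the system is $(R,F)$-analytic in time, then
\begin{equation*}
\|\Eq\|\le2F\sqrt\Gamma\Big(1+\frac T{2R}\Big)^2\Big(1+\frac{4\pi R}\tau\Big)e^{-\frac{2\pi R}\tau+\frac{4R^2}{T\tau}}.
\end{equation*}
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app: hermite}. The exponent in 2) exceeds $\pi R/\tau$ as soon as $T>4R/\pi$, and its ratio to $2\pi R/\tau$ tends to $1$ as $T$ grows. The weights require no knowledge of $R$.

\begin{eg}
For $\Gamma=2$ and exact maps, the estimate is
\begin{equation*}
\hat f(x)=\frac3\tau\big(\id+4D\phi_\tau(x)+D\phi_{2\tau}(x)\big)^{-1}\big(\phi_{2\tau}(x)-x\big).
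\end{equation*}
It has order four, while a difference formula on three snapshots has order two. For every $\Gamma\ge2$, the $\Gamma$ roots of $\sum_ka_k\zeta^k$ sum to $-\Gamma^2$, so the corresponding recurrence along an orbit is unstable. The pointwise inversion never solves that recurrence. \Qed
\end{eg}

\section{Optimal Accuracy at a Given Sampling Rate}\label{sec: optimal}
The \emph{minimax error} of a class of systems is the infimum, over all estimators, of the largest value of $\|\hat f-f\|$ over the class and over all admissible data. An estimate of $\LL$ gives an estimate of $f=\LL\,\mathrm{id}$, so the lower bounds below apply to every method of learning the generator. Throughout this section, $d\ge2$.

\subsection{Forward Invariant Domains}
Let $\Omega$ be the closed unit ball, and fix $R,F,L_f>0$. Let $\mathcal G$ be the class of $\mathcal C^1$ fields that leave $\Omega$ forward invariant, have Lipschitz constant at most $L_f$, and are $(R,F)$-analytic in time. Let $\EE(\tau)$ be the minimax error of $\mathcal G$ when the whole map $\phi_\tau$ is known exactly.

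We call an estimator \emph{orbitwise} if $\hat f(x)$ depends only on the points $\phi_{k\tau}(x)$, where negative $k$ are allowed whenever they make sense. This covers difference formulas of every order, their nonlinear variants, and interpolating vector fields.

\begin{thm}\label{thm: exponent}
There are $c,C,\tau_0>0$, depending only on $R,F,L_f$, such that the following hold for $\tau\le\tau_0$.
\begin{enumerate}
\item $c\,e^{-2\pi R/\tau}\le\EE(\tau)\le C\tau^{-L_fR}e^{-2\pi R/\tau}$. In particular,
\begin{equation*}
\lim_{\tau\to0}\tau\log\big(1/\EE(\tau)\big)=2\pi R.
\end{equation*}
\item On the subclass with $\phi_\tau(\Omega)=\Omega$, the minimax error lies between $c\,e^{-2\pi R/\tau}$ and $Ce^{-2\pi R/\tau}$.
\item Every orbitwise estimator has error at least $c\,e^{-\pi R/\tau}$ for some $f\in\mathcal G$.
\end{enumerate}
The upper bounds hold on every domain of Section~\ref{sec: pre}. They are obtained from \eqref{E: key} with a horizon $T=O(\log(1/\tau))$.
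\end{thm}

The proof is in Appendix~\ref{app: exponent}. For analytic systems, comparing neighboring trajectories is therefore worth as much as doubling the sampling rate.

\begin{rem}
The quadrature estimate in \cite[Appendix D]{MZOL} decays faster than any exponential in $\Gamma$, but it does not apply here. It concerns Gauss--Legendre nodes, which are not equally spaced. Its proof also uses a geometric bound on $\|\LL^kh\|$, which fails in general. For $\dot x=-x^3$, one has $\LL^kx=(-1)^k(2k-1)!!\,x^{2k+1}$. \Qed
\end{rem}

\subsection{Noisy Snapshots and Finitely Many Initial Conditions}
On a torus there is no boundary, and we can determine the error completely. Consider real $\ell\Z^d$-periodic fields that extend holomorphically to $\{x\in\C^d:|\Im x|<r\}$ with modulus at most $F$, where $\ell\ge r$. Trajectories are recorded in $\R^d$, and $\delta$ is measured modulo $\ell\Z^d$.

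We measure length in units of $r$ and time in units of $r/F$, so that $r=F=1$ and $\ell\ge1$. Call the resulting class $\HH$. To restore the units below, replace $(\tau,T)$ by $(F\tau/r,FT/r)$, divide $\sigma,\delta,\ell$ by $r$, and multiply the error by $F$.

\begin{thm}\label{thm: sharp}
Let $0<\tau\le1$, $0\le\sigma\le1$, and $T\ge1/2$. Put
\begin{equation*}
\EE_*:=\sigma\log\frac e\sigma+\sqrt\tau\,e^{-2\pi/\tau},
\end{equation*}
where the first term is $0$ if $\sigma=0$. For any initial conditions, the minimax error $\EE$ of $\HH$ with data \eqref{E: data} satisfies
\begin{equation*}
c\big(\EE_*+e^{-2\pi\sqrt d\,M^{1/d}/\ell}\big)\le\EE\le C\big(\EE_*+e^{-1/(22\delta)}\big),
\end{equation*}
where $c$ and $C$ are absolute constants. The upper bound holds for every $\hat f\in\HH$ whose trajectories reproduce the data within $\sigma$.
\end{thm}

The proof is in Appendix~\ref{app: sharp}. Since $T$ is arbitrary in the lower bound, longer trajectories cannot improve the order.

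\begin{cor}\label{cor: samples}
On a uniform grid with $M^{1/d}\ge11\sqrt d\,\ell\log(1/\EE_*)$, we have $c\EE_*\le\EE\le C\EE_*$. Conversely, if $\EE\le C_1\EE_*$ for some choice of initial conditions, then
\begin{equation*}
M^{1/d}\ge\frac{\ell}{2\pi\sqrt d}\log\frac{c}{C_1\EE_*}.
\end{equation*}
\end{cor}
\begin{pf}
A uniform grid has $\delta=\sqrt d\,\ell/(2M^{1/d})$. Both claims now follow from Theorem~\ref{thm: sharp}.
\end{pf}

For fixed $d$ and $\ell$, the optimal accuracy thus requires of the order of $\log^d(1/\EE_*)$ initial conditions. Without noise, this is $\tau^{-d}$.

\section{Conclusion}
We have replaced the cube-root guarantee of the RTM by a linear one, and identified the accuracy that equally spaced snapshots allow for analytic systems. Some gaps remain. On domains that are only forward invariant, our bounds differ by the factor $\tau^{-L_fR}$, and we do not know whether it is necessary. The constant in the exponent of the sample-size term is not determined. Under noise, the estimator of Theorem~\ref{thm: sharp} is a nonconvex fit, while the convex Algorithm~\ref{alg} has the guarantee of Theorem~\ref{thm: point}. We have not tested the methods numerically.

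\appendices
\section{Proof of Theorem \ref{thm: hermite}}\label{app: hermite}
The $a_k$ are the probabilities of drawing $k$ marked items in $\Gamma$ draws, without replacement, from $2\Gamma$ items of which half are marked. By \cite[Theorem 4]{Hoef}, the mean of a convex function of $k$ is at most its mean for draws with replacement. Hence
\begin{equation*}
\sum_ka_ke^{u(k-\Gamma/2)}\le\cosh^\Gamma(u/2)\le e^{u^2\Gamma/8},\quad u\in\R.
\end{equation*}
For $Y=L_f(k\tau-T/2)$, the means of $\cosh Y$ and $\cosh2Y$ are therefore at most $e^{1/16}$ and $e^{1/4}$. We have $e^{|Y|}=\cosh Y+|\sinh Y|$ and $2\sinh^2Y=\cosh2Y-1$. By the Cauchy--Schwarz inequality, the last sum in \eqref{E: conc} is at most
\begin{equation*}
e^{1/16}-1+\big((e^{1/4}-1)/2\big)^{1/2}<1/2.
\end{equation*}

Let $\Pi(t)=\prod_{k=0}^\Gamma(t-k\tau)$. Let $[z]$ be the divided difference of $z$ on the nodes $0,\tau,\dots,\Gamma\tau$, each taken twice. The partial fraction expansion of $\Pi^{-2}$ gives
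\begin{equation*}
[z]=\sum_{k=0}^\Gamma\frac{\dot z(k\tau)-\frac2\tau(H_k-H_{\Gamma-k})z(k\tau)}{\tau^{2\Gamma}\,(k!\,(\Gamma-k)!)^2}.
\end{equation*}
Thus $\Eq(x)=c_\Gamma[z]$, where $c_\Gamma:=\tau^{2\Gamma}(\Gamma!)^2/\binom{2\Gamma}\Gamma$. The Hermite--Genocchi formula gives $|[z]|\le\sup|z^{(2\Gamma+1)}|/(2\Gamma+1)!$. Since $z^{(2\Gamma+1)}=(\LL^{2\Gamma}f)(z)$, this proves 1).

For 2), we may assume that $z$ is holomorphic up to the curve $\gamma=\{t:\operatorname{dist}(t,[0,T])=R\}$, since otherwise we decrease $R$ and pass to the limit. Then
\begin{equation*}
[z]=\frac1{2\pi i}\oint_\gamma\frac{z(t)-z(T/2)}{\Pi(t)^2}\,dt.
\end{equation*}
The numerator is at most $F(T/2+R)$, and $\gamma$ has length $2T+2\pi R\le2\pi(T/2+R)$. We claim that on $\gamma$,
\begin{equation}\label{E: Pi}
|\Pi(t)|^2\ge\prod_{j=0}^\Gamma\big(R^2+j^2\tau^2/4\big).
\end{equation}
On the horizontal sides, order the nodes by their distance from $\Re t$, starting from $j=0$. The $j$-th distance is at least $j\tau/2$, because $j+1$ nodes span a length of at least $j\tau$. On the left cap, $|t-j\tau|^2\ge R^2+j^2\tau^2$, and the right cap is symmetric. This proves \eqref{E: Pi}.

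With $y=2R/\tau$ and $\binom{2\Gamma}\Gamma\ge4^\Gamma/(2\sqrt\Gamma)$, we obtain
\begin{equation*}
|\Eq(x)|\le2F\sqrt\Gamma\Big(1+\frac T{2R}\Big)^2\prod_{j=1}^\Gamma\Big(1+\frac{y^2}{j^2}\Big)^{-1}.
\end{equation*}
By Euler's product for $\sinh$ and $\sum_{j>\Gamma}j^{-2}\le1/\Gamma$, the last product is at most
\begin{equation*}
\frac{\pi y}{\sinh\pi y}\,e^{y^2/\Gamma}\le(1+2\pi y)\,e^{-\pi y+y^2/\Gamma}.
\end{equation*}
This proves 2). \pfbox

\section{Proof of Theorem \ref{thm: exponent}}\label{app: exponent}
\subsection{Upper Bounds}
We replace the kernel $e^{-\mu t}$ of the resolvent by the window
\begin{equation}\label{E: window}
w(t)=c_\beta\exp\big(-\beta\cosh(t/R)\big),\qquad\int_\R w=1.
\end{equation}
Fix $\beta$ so large that $\int_\R w(t)(e^{L_f|t|}-1)\,dt\le1/4$. Since $\cos(4/3)>1/5$, we have for $|\Im t|\le4R/3$ that
\begin{equation}\label{E: decay}
(1+|t|)\big(|w|+|w'|+|w''|\big)(t)\le Ce^{-\frac\beta5\cosh(\Re t/R)}.
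\end{equation}
Let $n$ be the least positive integer such that $t_1:=(n-\frac12)\tau$ satisfies $\frac\beta5\cosh(t_1/R)\ge2\pi R/\tau$. Put $t_0=n\tau$ and $\Gamma=2n$. Then $t_0\le R\log(C/\tau)$, and $t_0\to\infty$ as $\tau\to0$. For $|j|\le n$, choose
\begin{equation}\label{E: wweights}
a_{n+j}=\frac{\tau w(j\tau)}S,\quad b_{n+j}=-\frac{\tau w'(j\tau)}S,
\end{equation}
where $S=\tau\sum_jw(j\tau)$. By convergence of Riemann sums, $S\to1$ and \eqref{E: conc} holds for small $\tau$.

Since $w'$ is odd, $\Eq(x)=\frac\tau S\sum_{|j|\le n}u(j\tau)$, where
\begin{equation*}
u(t):=\frac d{dt}\big[w(t)\big(z(t_0+t)-z(t_0)\big)\big].
\end{equation*}
For $|\Im t|<R$ and $\Re t\ge-t_0$, the function $u$ is holomorphic and obeys the bound in \eqref{E: decay}. Let $\gamma_\pm$ run from $-t_1$ to $t_1$ along three sides of the rectangle of height $\pm R'$, with $R'<R$. The residue theorem gives
\begin{equation*}
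\tau\sum_{|j|<n}u(j\tau)=\int_{-t_1}^{t_1}u\,dt+\sum_\pm\int_{\gamma_\pm}\frac{u(t)\,dt}{e^{\mp2\pi it/\tau}-1}.
\end{equation*}
On the horizontal sides, the denominators have modulus at least $e^{2\pi R'/\tau}-1$. On the vertical sides they have modulus at least $1$, and $|u|\le Ce^{-2\pi R/\tau}$ by the choice of $n$. The same bound holds for $u(\pm n\tau)$. It also holds for the first integral, which is a difference of boundary values. Letting $R'\to R$ gives $\|\Eq\|\le Ce^{-2\pi R/\tau}$.

By \eqref{E: key} and Lemma~\ref{lem: inv}, the estimate $(DA)^{-1}B$ has error at most $2e^{L_ft_0}\|\Eq\|$. This is the upper bound in 1). The matrix $W=DA\,(D\phi_{t_0})^{-1}$ is also determined by $\phi_\tau$, and \eqref{E: key} reads
\begin{equation*}
f(\phi_{t_0}(x))=W(x)^{-1}B(x)+W(x)^{-1}\Eq(x).
\end{equation*}
Hence $f$ is determined on $\phi_{t_0}(\Omega)$ within $2\|\Eq\|$. This is the upper bound in 2).

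\subsection{Lower Bounds}
Fix $\nu_0>0$ with $3\nu_0\le L_f$ and $2\nu_0e^{\nu_0R+1}\le F$. Let $j\in\{1,2\}$. For small $\tau$, there is an integer $p\ge1$ with $\nu:=j\pi/(p\tau)\in[\nu_0/2,\nu_0]$. Define
\begin{equation*}
f_\eps(x)=\frac{\nu\,(-x_2,x_1,0,\dots,0)}{1+\eps\Re(x_1+ix_2)^p},\qquad0\le\eps\le\eps_j:=\frac{e^{-j\pi R/\tau}}{2e}.
\end{equation*}
Write $x_1+ix_2=\rho e^{i\theta}$. The flow preserves $\rho$ and $x_3,\dots,x_d$, so it maps $\Omega$ onto itself. The angle satisfies $\dot\theta=\nu/(1+\eps\rho^p\cos p\theta)$, and hence
\begin{equation}\label{E: kepler}
\theta+\frac{\eps\rho^p}p\sin p\theta=\nu t+\text{const}.
\end{equation}

We check that $f_\eps\in\mathcal G$. First, $\|Df_\eps\|\le2\nu+4\nu\eps p\le L_f$ for small $\tau$. Next, continue $\theta$ vertically from real $t$, with $|\Im t|<R$. As long as $|\Im\theta|\le\nu R+1/p$, both $\eps|\cos p\theta|$ and $\eps|\sin p\theta|$ are at most $\eps e^{p\nu R+1}\le1/2$. Then $|\dot\theta|\le2\nu$, and \eqref{E: kepler} gives $|\Im\theta|\le\nu R+1/(2p)$. So $\theta$ extends to the whole strip, and the velocity there has modulus at most $2\nu e^{\nu R+1}\le F$.

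At $x_*=(1,0,\dots,0)$, the fields $f_0$ and $f_{\eps_j}$ differ by at least $2\nu\eps_j/3$. If $j=2$, then \eqref{E: kepler} shows that both time-$\tau$ maps are the rotation by $2\pi/p$. Every estimator therefore errs by at least $\nu\eps_2/3$ on one of the two fields, which gives the lower bounds in 1) and 2). If $j=1$, both orbits of $x_*$ satisfy $\theta(k\tau)=k\pi/p$ for all $k\in\Z$. This gives 3). \pfbox

\section{Proof of Theorem \ref{thm: sharp}}\label{app: sharp}
All constants in this appendix are absolute. For $f\in\HH$, Cauchy's estimates give $\|Df\|\le1$ and $\|D^2f\|\le4$ on $\R^d$. By Gr\"onwall's inequality,
\begin{equation}\label{E: gron}
\|D\phi_t\|\le e^{|t|},\qquad\|D^2\phi_t\|\le4e^{2|t|},\qquad t\in\R.
\end{equation}
We use the window \eqref{E: window} with $R=L_f=1$. We put $\Theta(\eps):=\eps\log(e/\eps)$, which is increasing on $[0,1]$ and satisfies $\eps\le\Theta(\eps)\le2\sqrt\eps$ there.

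\subsection{The Quadrature Error}
The factor $\sqrt\tau$ comes from a trade-off. A slow trajectory is analytic in a wider strip, while a trajectory of nearly maximal speed has nearly constant velocity.

\begin{lem}\label{lem: fourier}
Let $f\in\HH$, $x\in\R^d$, $z(t)=\phi_t(x)$, and $u=\frac d{dt}[w\,(z-x)]$. Then, for $\omega\ge2$,
\begin{equation*}
\Big|\int_\R u(t)e^{i\omega t}\,dt\Big|\le C\omega^{-1/2}e^{-\omega}.
\end{equation*}
\end{lem}
\begin{pf}
We may assume $f(x)\ne0$, since otherwise $u=0$. Then $v:=\dot z$ has no real zero. For real $s$, put $\eta(s)=1-|v(s)|$.

\emph{Step 1: the domain of analyticity.} Fix $s$, and let $c_0=|v(s)|$. Apply the Schwarz--Pick lemma to $f$ on complex lines through $z(s)$, after pairing with unit vectors. This gives
\begin{equation*}
|f(\zeta)|\le\frac{c_0+\rho}{1+c_0\rho}\quad\text{for }\rho=|\zeta-z(s)|<1.
\end{equation*}
Along any ray from $s$ in complex time, the solution therefore stays in this ball for a time of at least
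\begin{equation*}
\int_0^1\frac{1+c_0\rho}{c_0+\rho}\,d\rho=1+\eta(s)\int_0^1\frac{1-\rho}{c_0+\rho}\,d\rho\ge1+\frac{\eta(s)}3.
\end{equation*}
Here we used $c_0\le1$ and $2\log2-1>1/3$. So $v$ is holomorphic, with $|v|\le1$, on the union $U$ of the discs $|t-s|<1+\eta(s)/3$. This set contains the strip $|\Im t|<1$.

\emph{Step 2: a harmonic majorant.} Let $\mathbf n_s=v(s)/|v(s)|$ and $q_s=1-\Re(v\cdot\mathbf n_s)$. Each $q_s$ is nonnegative and harmonic on $U$, so Harnack's inequality gives
\begin{equation}\label{E: harnack}
|\nabla q_s(t)|\le2q_s(t)/\operatorname{dist}(t,\partial U).
\end{equation}
Write $\eta=\eta(0)$, $\mathbf n=\mathbf n_0$, and $q=q_0$. Since $q_s(s)=\eta(s)$ and $q_s(0)\ge\eta$, integrating \eqref{E: harnack} along $\R$ gives $\eta(s)\ge\eta e^{-2|s|}$. Since $|v|\le1$, we also have $|v-\mathbf n|^2\le2q$.

Let $y_0=1-1/\omega\in[\frac12,1)$. The function $q$ is bounded and satisfies $q(\bar t)=q(t)$. The Poisson formula for the strip $|\Im t|\le y_0$ then gives
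\begin{equation}\label{E: poisson}
\int_\R\frac{q(s+iy_0)\,ds}{2y_0\cosh(\pi s/(2y_0))}=q(0)=\eta.
\end{equation}

\emph{Step 3: the main term.} We claim that $J:=\int_\R w\,(v-\mathbf n)e^{i\omega t}dt$ satisfies $|J|\le C\omega^{-1/2}e^{-\omega}$. If $\eta=0$, then $q\equiv0$ and $J=0$. Otherwise, put $p(s)=\eta e^{-2|s|}/3$, and move the path to
\begin{equation*}
t(s)=s+i\big(y_0+p(s)\big).
\end{equation*}
The region swept out lies in $U\cap\{\Im t\le4/3\}$, and $|t'(s)|\le2$. The point $s+iy$ is at distance at least $1+p(s)-y$ from $\partial U$. Integrating \eqref{E: harnack} vertically therefore gives
\begin{equation*}
q(t(s))\le\big(1+\omega p(s)\big)^2q(s+iy_0).
\end{equation*}
On the new path, $|e^{i\omega t}|=e^{1-\omega}e^{-\omega p(s)}$. Since $(1+\xi)e^{-\xi}\le C\xi^{-1/2}$ for $\xi>0$, \eqref{E: decay} yields
\begin{equation*}
|J|\le\frac{Ce^{-\omega}}{\sqrt{\eta\omega}}\int_\R e^{|s|-\frac\beta5\cosh s}\sqrt{q(s+iy_0)}\,ds.
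\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{E: poisson}, the integral is at most $C\sqrt\eta$. This proves the claim.

\emph{Step 4: the other terms.} We have $u=w(v-\mathbf n)+w\mathbf n+w'(z-x)$. For the second term, moving the path to height $4/3$ gives the bound $Ce^{-4\omega/3}$. For the third, we integrate by parts once and move the path to a height tending to $1$. As $|z(t)-x|\le|t|$, \eqref{E: decay} gives the bound $Ce^{-\omega}/\omega$.
\end{pf}

Define $A_f$ and $B_f$ by \eqref{E: AB}, now summing over all $k\in\Z$, with
\begin{equation*}
a_k=\frac{\tau w(k\tau)}S,\quad b_k=-\frac{\tau w'(k\tau)}S,\quad S=\tau\sum_{k\in\Z}w(k\tau).
\end{equation*}
These series converge locally in $\mathcal C^1$ by \eqref{E: decay} and \eqref{E: gron}, so \eqref{E: key} remains valid. Denote its error term by $E_f$. There is an absolute $\tau_0\le1/4$ such that, for $\tau\le\tau_0$, we have $S\ge1/2$ and \eqref{E: conc} holds with $t_0=0$. As in Lemma~\ref{lem: inv}, $\|(DA_f)^{-1}\|\le2$.

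Since $w'$ is odd, $E_f(x)=\frac\tau S\sum_ku(k\tau)$. The function $u$ is real and has integral zero. The Poisson summation formula and Lemma~\ref{lem: fourier}, with $\omega=2\pi j/\tau$ for $j\ge1$, give
\begin{equation}\label{E: alias}
\|E_f\|\le C\sqrt\tau\,e^{-2\pi/\tau}.
\end{equation}

\subsection{The Upper Bound}
Let $f,g\in\HH$ both reproduce the data within $\sigma$, and let $\phi_t$ and $\psi_t$ be their flows. It suffices to bound $\|f-g\|$. If $\tau>\tau_0$, then $\|f-g\|\le2\le C\EE_*$. So assume $\tau\le\tau_0$. Put
\begin{equation*}
\Delta(t):=\|\phi_t-\psi_t\|+\|D\phi_t-D\psi_t\|,
\end{equation*}
and let $k_0=\lfloor1/(2\tau)\rfloor$. Then $k_0\le\Gamma$ and $t_*:=k_0\tau\in[\frac14,\frac12]$.

\emph{Step 1: short times.} Let $0\le k\le k_0$. The periodic map $V=\phi_{k\tau}-\psi_{k\tau}$ is holomorphic and bounded by $1$ on $|\Im x|<1/2$. Put $\eps=\|V\|$, and suppose $\eps>0$. For a real unit vector $\xi$, the three-lines theorem gives $|V(x+\zeta\xi)|\le\eps^{1-2|\Im\zeta|}$. Cauchy's estimate on the disc of radius $1/(2\log(e/\eps))$ then gives $\|DV\|\le2e\,\Theta(\eps)$. Since $\|V\|_X\le2\sigma$, we get
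\begin{equation*}
\eps\le2\sigma+2e\delta\,\eps\log(e/\eps).
\end{equation*}
Hence either $\eps\le4\sigma$, or $\log(e/\eps)\ge1/(4e\delta)$. In the first case, $\Theta(\eps)\le4\Theta(\sigma)$. In the second, $\Theta(\eps)\le2\sqrt\eps\le4e^{-1/(22\delta)}$. Therefore
\begin{equation*}
\eps_1:=\max_{0\le k\le k_0}\Delta(k\tau)\le C\big(\Theta(\sigma)+e^{-1/(22\delta)}\big).
\end{equation*}

\emph{Step 2: all sampling times.} For $t\ge0$, write
\begin{align*}
\phi_{t+t_*}-\psi_{t+t_*}&=(\phi_t\circ\phi_{t_*}-\phi_t\circ\psi_{t_*})+(\phi_t-\psi_t)\circ\psi_{t_*},\\
\phi_{-t}-\psi_{-t}&=(\phi_{-t}\circ\psi_t-\phi_{-t}\circ\phi_t)\circ\psi_{-t}.
\end{align*}
By \eqref{E: gron} and the chain rule,
\begin{equation*}
\Delta(t+t_*)\le Ce^{2t}\eps_1+e^{1/2}\Delta(t),\qquad\Delta(-t)\le Ce^{4t}\Delta(t).
\end{equation*}
Since $t_*\ge1/4$, induction gives $\Delta(k\tau)\le Ce^{C|k|\tau}\eps_1$ for all $k\in\Z$. By \eqref{E: decay}, it follows that
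\begin{equation*}
\|DA_f-DA_g\|+\|B_f-B_g\|\le C\eps_1.
\end{equation*}

\emph{Step 3: inversion.} Subtracting the identities \eqref{E: key} for $f$ and $g$ gives
\begin{equation*}
DA_f\,(f-g)=(B_f-B_g)+(E_f-E_g)+(DA_g-DA_f)g.
\end{equation*}
With $\|(DA_f)^{-1}\|\le2$ and \eqref{E: alias}, we conclude that $\|f-g\|\le C(\eps_1+\sqrt\tau e^{-2\pi/\tau})$. This is the upper bound.

\subsection{The Lower Bound}
If two fields in $\HH$ admit the same data, then $\EE$ is at least half their distance. It suffices to treat the three terms separately.

For $s,\alpha>0$ and positive $\xi\in(2\pi/\ell)\Z$, let
\begin{equation*}
f_\pm(x)=(s,\ \pm\alpha\cos\xi x_1,\ 0,\dots,0).
\end{equation*}
These fields belong to $\HH$ if $s^2+\alpha^2e^{2\xi}\le1$. Their flows differ from that of the constant field $(s,0,\dots,0)$ only in the second coordinate, by
\begin{equation}\label{E: dev}
\pm\frac\alpha{s\xi}\big(\sin\xi(x_1+st)-\sin\xi x_1\big).
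\end{equation}
If \eqref{E: dev} has modulus at most $\sigma$ at all sampling times, then $\EE\ge\alpha$. Since $\ell\ge1$, every closed interval of length $2\pi$ in $(0,\infty)$ contains an admissible $\xi$.

\emph{Sampling period.} Choose $\xi$ with $1\le\xi-2\pi/\tau\le1+2\pi$, and put $s=2\pi/(\xi\tau)$. Then \eqref{E: dev} vanishes at all sampling times, and $1-s^2\ge1-s\ge\tau/8$. We may therefore take $\alpha=\sqrt{\tau/8}\,e^{-\xi}\ge c\sqrt\tau e^{-2\pi/\tau}$.

\emph{Noise.} Let $\sigma>0$. Choose $\xi$ with $0\le\xi-\frac12\log(e/\sigma)\le2\pi$. Put $s=1/2$ and $\alpha=\min\{\sigma\xi/4,\,e^{-\xi}/2\}$. Then \eqref{E: dev} is at most $\sigma$ in modulus for all $t$. Moreover, $\alpha\ge c\min\{\Theta(\sigma),\sqrt\sigma\}\ge c\,\Theta(\sigma)/2$.

\emph{Initial conditions.} Let $n=\lceil M^{1/d}/2\rceil\le M^{1/d}$. The real $\ell$-periodic trigonometric polynomials of degree at most $n$ in each variable form a space of dimension $(2n+1)^d>M$. So one of them, $P$, has $\|P\|=1$ and vanishes at every $x^{(m)}$. By Bernstein's growth estimate for functions of exponential type, $|P(x)|\le e^{2\pi n\sqrt d/\ell}$ for $|\Im x|<1$. The two fields $\pm e^{-2\pi n\sqrt d/\ell}(P,0,\dots,0)$ thus belong to $\HH$, and all their observed trajectories are constant. Hence $\EE\ge e^{-2\pi\sqrt d\,M^{1/d}/\ell}$. \pfbox

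\end{document}
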